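\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\sse}{\subseteq}
\newcommand{\forces}{\Vdash}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\lefin}{\le_{\mathrm{fin}}}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Barren extensions from ordinal-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

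\begin{abstract}
Dobrinen and Hathaway proved that, under $\AD_{\bR}$ or $\AD^++V=L(\mathcal{P}(\bR))$, Ramsey-like forcings add no wellordered sequences of ground model elements. When the equivalence classes of conditions are countable, these forcings also preserve infinite exponent partition relations. We give a short proof of their theorem. Both conclusions are derived from one fact: an ordinal-valued function on a topological Ramsey space takes only countably many values on some cube. The proof uses neither their Left-Right Axiom nor the countability of the equivalence classes. It therefore also yields the preservation theorem for $\mathcal{P}(\om\times\om)/\Fin^{\otimes 2}$, which they left open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Henle, Mathias, and Woodin showed in \cite{HMW} that, over suitable models of ZF, one can force a Ramsey ultrafilter to exist without adding any set of ordinals. They called such an extension \emph{barren}. They also showed that their forcing preserves partition relations with infinite exponent. For ordinals $\kappa,\lambda,\mu$, let $[\kappa]^\lambda$ be the set of subsets of $\kappa$ of order type $\lambda$. The relation $\kappa\to(\kappa)^\lambda_\mu$ says that every $c:[\kappa]^\lambda\to\mu$ is constant on $[H]^\lambda$ for some $H\in[\kappa]^\kappa$. The triples of interest are those for which
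\begin{equation}\label{eq.triple}
\begin{gathered}
0<\lambda=\om\lambda\le\kappa,\qquad 2\le\mu<\kappa,\qquad \kappa\to(\kappa)^\lambda_\mu,\\
\text{and there is a surjection from ${}^\om2$ onto $[\kappa]^\kappa$.}
\end{gathered}
\end{equation}

\begin{theorem}[Henle, Mathias, and Woodin, \cite{HMW}]\label{thm.HMW}
Assume $\AD+V=L(\bR)$. Forcing with $([\om]^\om,\sse^*)$ adds no wellordered sequences of ground model elements, and it preserves $\kappa\to(\kappa)^\lambda_\mu$ whenever \eqref{eq.triple} holds.
\end{theorem}

Dobrinen and Hathaway extended this to many forcings whose generic ultrafilters are not Ramsey. They call a forcing \emph{Ramsey-like} if it is equivalent to an axiomatized topological Ramsey space with a $\sigma$-closed extended coarsening $\le^*$ that satisfies a splitting condition, the Left-Right Axiom. Section \ref{sec.background} recalls the parts of this definition that we need. Their main theorem is the following.

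\begin{theorem}[Dobrinen and Hathaway, {\cite[Theorem 1.5]{DH}}]\label{thm.DH}
Let $M$ satisfy ZF and either $\AD_\bR$ or $\AD^++V=L(\mathcal{P}(\bR))$, and let $\mathcal{U}$ be an ultrafilter added to $M$ by a Ramsey-like forcing. Then every wellordered sequence in $M[\mathcal{U}]$ of elements of $M$ belongs to $M$; in particular, the two models have the same sets of ordinals. If the $=^*$-classes are countable and \eqref{eq.triple} holds in $M$, then $\kappa\to(\kappa)^\lambda_\mu$ holds in $M[\mathcal{U}]$.
\end{theorem}

The proof in \cite{DH} follows the plan of \cite{HMW}. It first shows that all subsets of the space are Ramsey, and obtains barrenness from a coloring built from the Left-Right Axiom. For the partition relation, it proves a continuous uniformization theorem, and then an intersection principle EP for invariant sets by way of the Kunen--Martin Theorem. Homogeneous sets are merged within each $=^*$-class to give an invariant function, which EP makes constant. We give a shorter argument, and it proves more.

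\begin{theorem}\label{thm.main}
Let $M$ satisfy ZF and either $\AD_\bR$ or $\AD^++V=L(\mathcal{P}(\bR))$. In $M$, let $\cR$ be an axiomatized topological Ramsey space with a $\sigma$-closed coarsening $\le^*$. Let $G$ be generic for $\langle\cR,\le^*\rangle$ over $M$.
\begin{enumerate}
\item[(a)] Every function in $M[G]$ from an ordinal into $M$ belongs to $M$.
\item[(b)] If \eqref{eq.triple} holds in $M$, then every $c:[\kappa]^\lambda\to\mu$ in $M[G]$ has a homogeneous set of order type $\kappa$ that belongs to $M$.
\end{enumerate}
\end{theorem}

Both conclusions pass to every model between $M$ and $M[G]$, so Theorem \ref{thm.DH} follows.

The proof rests on Theorem \ref{thm.countable}: every ordinal-valued function has countable range on some cube $[q]=\{x:x\le q\}$. This reduces a wellordered family of requirements to its countable subfamilies. For (a), $\sigma$-closure meets countably many requirements. For (b), the regularity of $\kappa$ does the same job, and we get one set that is homogeneous for all the conditions in a cube. Invariant functions, the Left-Right Axiom, the Prikry property and the Kunen--Martin Theorem are not needed. The two abstract ZF results \cite[Theorems 1.3 and 1.4]{DH} are bypassed, and we do not reprove them.

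Several ingredients are adapted from earlier work. Lemma \ref{lem.Mathias} is the Mathias property \cite{Mathias}. It was extended to topological Ramsey spaces by Di~Prisco, Mijares, and Nieto \cite{DMN} and, in full generality, by Yung (see \cite{Yung}); we include a condensed form of the proof. Theorem \ref{thm.countable} is a close relative of EP, and of known results on wellordered unions of small sets under $\AD^+$; compare \cite{CJT} and \cite[Theorem 5.4]{Schilhan}. Its proof is a mutual genericity argument of the kind used in \cite{HS}, and in \cite{LZ} to obtain barren extensions of the Solovay model. Lemma \ref{lem.unif} combines the reflection step of \cite{DH} with Solovay's method of uniformizing by a name \cite{Solovay}. The colorings and the $\om$-block construction in Section \ref{sec.partition} come from \cite{HMW} and \cite{DH}. Our contribution is the direct route from Theorem \ref{thm.countable} to both halves of Theorem \ref{thm.main}.

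\section{Background: Ramsey spaces, coarsenings, and determinacy}\label{sec.background}

\subsection{Topological Ramsey spaces}

Let $\le$ be a quasi-order on a nonempty set $\cR$. Each $x\in\cR$ has finite approximations $r_n(x)$, $n<\om$, and $\AR$ is the set of all of these. Put
\[
[a,y]=\{x\le y:(\exists n)\ r_n(x)=a\},\qquad [n,y]=[r_n(y),y],\qquad [y]=\{x:x\le y\}.
\]
The sets $[a,y]$ form a base for the \emph{Ellentuck topology}. Todorcevic's axioms \cite[Chapter 5]{Todorcevic} are as follows.
\begin{enumerate}
\item[\bf A.1] $r_0(x)=\emptyset$, and the sequence $\langle r_n(x):n<\om\rangle$ determines $x$. If $r_m(x)=r_n(y)$, then $m=n$ and $r_k(x)=r_k(y)$ for all $k<n$. So each approximation $a$ has a length $|a|$, and there is an initial segment relation $\sqsubseteq$ on $\AR$.
\item[\bf A.2] There is a quasi-order $\lefin$ on $\AR$ in which each element has finitely many predecessors, such that $x\le y$ iff $(\forall n)(\exists m)\ r_n(x)\lefin r_m(y)$. If $a\sqsubseteq b\lefin c$, then $a\lefin d$ for some $d\sqsubseteq c$.
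\end{enumerate}
Let $\depth_y(a)$ be the least $n$ with $a\lefin r_n(y)$, if there is one. The remaining axioms apply whenever $\depth_y(a)=n$.
\begin{enumerate}
\item[\bf A.3] (1) $[a,z]\ne\emptyset$ for every $z\in[n,y]$. (2) If $z\le y$ and $[a,z]\neq\emptyset$, then $\emptyset\ne[a,y']\sse[a,z]$ for some $y'\in[n,y]$.
\item[\bf A.4] For each $\mathcal{O}\sse\AR$ there is $z\in[n,y]$ such that $\{r_{|a|+1}(x):x\in[a,z]\}$ is contained in or disjoint from $\mathcal{O}$.
\end{enumerate}
The space is \emph{axiomatized} if it satisfies these axioms and is closed in $\AR^\om$. As in \cite[Section 2]{DH}, we take $\AR$ to be countable. Thus $\cR$ and each $[a,y]$ are closed sets of reals, and a single real $e$ codes $\AR$, $\sqsubseteq$ and $\lefin$. We use only the open case of the Abstract Ellentuck Theorem, and only in models of ZFC.

\begin{theorem}[{\cite[Theorem 5.4]{Todorcevic}}]\label{thm.AET}
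Let $\cR$ be axiomatized, let $O\sse\cR$ be Ellentuck open, and let $[a,y]\ne\emptyset$. Then there is $z\in[a,y]$ such that $[a,z]$ is contained in or disjoint from $O$.
\end{theorem}

\subsection{Coarsenings}

\begin{definition}\label{def.coarse}
A quasi-order $\le^*$ on $\cR$ is a \emph{coarsening} if
\begin{enumerate}
\item[(i)] $x\le y$ implies $x\le^*y$, and
\item[(ii)] whenever $y\le^*q$, there is $x\le q$ with $x\le^*y$.
\end{enumerate}
It is \emph{$\sigma$-closed} if every $\le^*$-decreasing $\om$-sequence has a lower bound.
\end{definition}

The definition in \cite{DH} asks for $x=^*y$ in (ii), that is, for $x\le^*y\le^*x$. An extended coarsening is a quasi-order in which $\langle\cR,\le^*\rangle$ is dense, and in the setting of \cite{DH} it is forcing equivalent to both $\langle\cR,\le\rangle$ and $\langle\cR,\le^*\rangle$. Hence Theorem \ref{thm.main} applies to every Ramsey-like forcing.

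\subsection{Determinacy}

From now on we work in the model $M$ of Theorem \ref{thm.main}, which we call $V$, and we fix $\cR$ and its code $e$. We use three standard consequences of the hypotheses; see \cite{Larson}.
\begin{enumerate}
\item[(D1)] $\DC_\bR$ holds, and every wellorderable set of reals is countable.
\item[(D2)] Every $A\sse\bR\times\bR$ is $\infty$-Borel: there are a set of ordinals $S$ and a formula $\varphi$ such that $(x,y)\in A$ iff $L[S,x,y]\models\varphi(S,x,y)$.
\item[(D3)] Under $\AD_\bR$, every relation on the reals can be uniformized. Under $\AD^++V=L(\mathcal{P}(\bR))$, every true $\Sigma^2_1$ statement with real parameters has a Suslin witness (Woodin; see also \cite{SteelTrang}).
\end{enumerate}
Statement (D2) is part of the definition of $\AD^+$, and under $\AD_\bR$ it is a theorem of Woodin. It is a weak form of the assertion that all sets of reals are Suslin, which is what \cite{DH} uses under $\AD_\bR$.

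By (D1), an inner model of ZFC has only countably many reals, and only countably many subsets of any set that is countable in $V$. So if a poset is countable in $V$ and belongs to each of finitely many such models, then each of its conditions lies in a filter that is generic over all of them.

\section{Countably many values on a cube}\label{sec.cube}

Let $p\in\cR$, and let $N$ be an inner model of ZFC containing $e$ and $p$. Each instance of A.3 or A.4 has a $\Sigma^1_2$ conclusion, so by Shoenfield absoluteness $\cR\cap N$ is an axiomatized space in $N$. Let $\bQ$ be the Mathias forcing of $N$ below $p$. Its conditions are the nonempty sets $[a,y]$ with $y\in[p]\cap N$, ordered by inclusion. We identify a condition with the closed set that it codes in $V$; inclusion and disjointness of such sets are absolute.

The poset $\bQ$ is countable in $V$. A filter $K\sse\bQ$ that is generic over $N$ contains closed sets of arbitrarily small diameter, so $\bigcap K$ consists of a single point $g_K\le p$. We call these points \emph{generic}, and write $\dot g$ for the canonical name.

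\begin{lemma}\label{lem.Mathias}
If $g$ is generic and $x\le g$, then $K_x=\{s\in\bQ:x\in s\}$ is a generic filter over $N$. In particular, $x$ is generic.
\end{lemma}

\begin{proof}
Let $D\in N$ be a dense open subset of $\bQ$. We first work in $N$, below $p$. Call $[b,z]$ \emph{good} if it is contained in $\bigcup D$, and it either belongs to $D$ or contains no member of $D$ of the form $[b,w]$. Goodness passes from $[b,z]$ to any subset $[b,z']$. Every nonempty $[b,y]$ has an element $z$ with $[b,z]$ good. Indeed, Theorem \ref{thm.AET} and the density of $D$ give $z\in[b,y]$ with $[b,z]\sse\bigcup D$. If $[b,z]$ contains some $[b,w]\in D$, replace $z$ by an element of $[b,w]$.

Given a condition $[m,y]$, let $q_m=y$. For $n\ge m$, choose $q_{n+1}\in[n,q_n]$ so that $[b,q_{n+1}]$ is good for each of the finitely many $b$ of depth $n$ in $q_n$. This is done for one $b$ at a time: A.3(1) and the previous paragraph give a nonempty good $[b,z]$, and A.3(2) restores the $n$th approximation. Since $\cR$ is closed, the $q_n$ converge to some $q\in[m,y]$, and $q\in[n,q_n]$ for all $n\ge m$. So $[b,q]$ is good whenever $b$ has depth at least $m$ in $q$.

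Let $u\le q$. For all large $k$, the approximation $r_k(u)$ has depth at least $m$ in $q$, so $[r_k(u),q]$ is good. In particular $u\in\bigcup D$, so $[k,u]\in D$ for all large $k$. Since $[k,u]\sse[r_k(u),q]$, goodness yields
\begin{equation}\label{eq.capture}
(\forall u\le q)(\exists k)\quad [r_k(u),q]\in D.
\end{equation}
Thus the conditions $[m,q]$ for which \eqref{eq.capture} holds are dense in $\bQ$.

Now return to $V$. The statement \eqref{eq.capture} is $\Pi^1_1$ in $e$, $q$ and $\{b:[b,q]\in D\}$, so it remains true. The point $g$ lies in one of these conditions $[m,q]$. Hence $x\le q$, and $K_x$ meets $D$.

It remains to see that $K_x$ is directed. Given $s,t\in K_x$, the conditions that are contained in or disjoint from $s\cap t$ form a dense open set in $N$. One of them contains $x$, and it must be contained in $s\cap t$.
\end{proof}

\begin{theorem}\label{thm.countable}
For every $p\in\cR$ and every $\chi:[p]\to\mathrm{Ord}$, there is $q\le p$ such that $\chi$ takes only countably many values on $[q]$.
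\end{theorem}

\begin{proof}
Write $x\preceq y$ for $\chi(x)\le\chi(y)$. Let $S$ be an $\infty$-Borel code for $\preceq$, and let $N=L[S,e,p]$. Using $S$, every generic extension of $N$ inside $V$ computes $\preceq$ correctly on its own reals. By Lemma \ref{lem.Mathias}, it suffices to show that $\chi$ takes countably many values on the generic points. Call $t\in\bQ$ \emph{stable} if, in $N$,
\[
(t,t)\forces_{\bQ\times\bQ}\dot g_{\mathrm{left}}\preceq\dot g_{\mathrm{right}}.
\]

The stable conditions are dense. Given $s\in\bQ$, choose a generic filter $K\ni s$ with $\chi(g_K)$ as small as possible. Every filter $J\ni s$ that is generic over $N[K]$ is generic over $N$, so $g_K\preceq g_J$. Such filters pass through every condition below $s$, so $s$ forces $g_K\preceq\dot g$ over $N[K]$. Some $t\in K$ with $t\sse s$ forces this fact over $N$. Then $(t,s)$ forces $\dot g_{\mathrm{left}}\preceq\dot g_{\mathrm{right}}$, and hence so does $(t,t)$.

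Let $t$ be stable, and let $K$ and $K'$ be generic filters containing $t$. Choose $J\ni t$ generic over both $N[K]$ and $N[K']$. Then $K\times J$ and $J\times K'$ are generic over $N$, so $g_K\preceq g_J\preceq g_{K'}$. By symmetry, $\chi(g_K)=\chi(g_{K'})$.

So every generic filter $K$ contains a stable condition, and that condition determines $\chi(g_K)$. There are only countably many conditions.
\end{proof}

\begin{cor}\label{cor.meet}
Let $p\in\cR$, and let $\langle D_\al:\al<\theta\rangle$ be a sequence of subsets of $\cR$. Suppose that $\bigcap_{\al\in I}D_\al$ meets $[q]$ for every countable $I\sse\theta$ and every $q\le p$. Then $\bigcap_{\al<\theta}D_\al$ meets $[p]$.
\end{cor}

\begin{proof}
If not, then for $x\le p$ let $\chi(x)$ be the least $\al$ with $x\notin D_\al$. Choose $q\le p$ such that $I=\{\chi(x):x\le q\}$ is countable, and choose $x\le q$ in $\bigcap_{\al\in I}D_\al$. Then $x\in D_{\chi(x)}$, a contradiction.
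\end{proof}

\section{No new wellordered sequences}\label{sec.barren}

In this section and the next, $\le^*$ is a $\sigma$-closed coarsening and $\forces$ refers to $\langle\cR,\le^*\rangle$.

\begin{proof}[Proof of Theorem \ref{thm.main}(a)]
Suppose $p$ forces that $\dot f$ maps the ordinal $\theta$ into the ground model. Let $D_\al$ be the set of conditions that decide $\dot f(\al)$. Given $q\le p$ and a countable $I\sse\theta$, use $\DC_\bR$ and $\sigma$-closure to find $y\le^*q$ in $\bigcap_{\al\in I}D_\al$. By Definition \ref{def.coarse}(ii) there is $x\le q$ with $x\le^*y$, and $x$ lies in the same intersection. Corollary \ref{cor.meet} now gives a condition below $p$ that decides every value of $\dot f$, and so forces $\dot f$ to be in the ground model. As $p$ was arbitrary, such conditions are dense.
\end{proof}

\section{Preservation of partition relations}\label{sec.partition}

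We shall choose a homogeneous set for each condition in a cube, and then replace all of these sets by a single one. The first lemma makes the choice possible.

\begin{lemma}\label{lem.unif}
Suppose $W\sse[p]\times{}^\om2$ and $(\forall x\le p)(\exists z)\,W(x,z)$. Then there are $q\le p$ and $F:[q]\to{}^\om2$ such that $W(x,F(x))$ for all $x\le q$.
\end{lemma}

\begin{proof}
Under $\AD_\bR$ this is immediate from (D3). Under the other hypothesis we show that $F$ can be taken to be Borel. The existence of a counterexample to this stronger statement is $\Sigma^2_1$ in $e$. So by (D3) we may assume that $W$ is Suslin, say the projection of a tree $T$.

Let $N=L[T,e,p]$. For each generic $K\sse\bQ$, the absoluteness of wellfoundedness gives $z\in N[K]$ with $(g_K,z)$ in the projection of $T$. Generic filters pass through every condition, so $N$ has a $\bQ$-name $\dot z$ that is forced to be such a witness. Let $q$ be a generic point. By Lemma \ref{lem.Mathias}, $F(x)=\dot z^{K_x}$ is defined and satisfies $W(x,F(x))$ for all $x\le q$. Moreover, $F(x)(n)=i$ iff $x$ lies in one of the countably many conditions that force $\dot z(n)=i$. Hence $F$ is Borel.
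\end{proof}

\begin{lemma}\label{lem.gaps}
Let $\kappa$ be a regular uncountable cardinal, and let $\langle B_x:x\le p\rangle$ be a family of unbounded subsets of $\kappa$. Then there are $q\le p$ and a continuous increasing sequence $\langle\gamma_\xi:\xi<\kappa\rangle$ in $\kappa$ such that, for all $x\le q$ and $\xi<\kappa$, the set $B_x$ meets the interval $[\gamma_\xi,\gamma_{\xi+1})$.
\end{lemma}

\begin{proof}
For $\al<\kappa$, let $D_\al$ be the set of $y\le p$ such that $\{\min(B_x\setminus\al):x\le y\}$ is bounded in $\kappa$. By Theorem \ref{thm.countable}, $D_\al$ meets every cube below $p$. These sets decrease as $\al$ grows, so the intersection of countably many of them contains another one. By Corollary \ref{cor.meet}, some $q\le p$ belongs to every $D_\al$. Let $\gamma_0=0$, take suprema at limits, and let $\gamma_{\xi+1}=\sup_{x\le q}(\min(B_x\setminus\gamma_\xi)+1)$.
\end{proof}

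\begin{proposition}\label{prop.common}
Assume \eqref{eq.triple}, and let $\langle\pi_x:x\le p\rangle$ be a family of colorings $\pi_x:[\kappa]^\lambda\to\mu+1$. Then there are $q\le p$ and $H\in[\kappa]^\kappa$ such that $H$ is homogeneous for every $\pi_x$ with $x\le q$.
\end{proposition}

\begin{proof}
Suppose that $\kappa$ is a cardinal; Remark \ref{rem.ordinals} covers other ordinals. It is uncountable because $\lambda>\om$. Coloring sets by their first two elements shows that $\kappa\to(\kappa)^2_2$, so $\kappa$ is regular. Two applications of $\kappa\to(\kappa)^\lambda_\mu$ give $\kappa\to(\kappa)^\lambda_{\mu+1}$.

Since $\lambda=\om\lambda$, each $Y\in[\kappa]^\lambda$ consists of $\lambda$ consecutive blocks of order type $\om$. Let $\Omega(Y)\in[\kappa]^\lambda$ be the set of suprema of these blocks. Fix a surjection $\psi:{}^\om2\to[\kappa]^\kappa$, and apply Lemma \ref{lem.unif} to the relation ``$\psi(z)$ is homogeneous for $\pi_x\circ\Omega$''. After shrinking $p$, we obtain sets $B_x\in[\kappa]^\kappa$, for $x\le p$, with $B_x$ homogeneous for $\pi_x\circ\Omega$. Take $q$ and $\langle\gamma_\xi:\xi<\kappa\rangle$ from Lemma \ref{lem.gaps}, and put
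\[
H=\{\gamma_{\om\xi+\om}:\xi<\kappa\}.
\]

Given $x\le q$ and $A\in[H]^\lambda$, let
\[
Y=\{\min(B_x\setminus\gamma_{\om\xi+n}):\gamma_{\om\xi+\om}\in A,\ n<\om\}.
\]
The point indexed by $\xi$ and $n$ lies in $[\gamma_{\om\xi+n},\gamma_{\om\xi+n+1})$. So $Y$ is a subset of $B_x$ of order type $\om\lambda=\lambda$, and $\Omega(Y)=A$. Thus $\pi_x(A)$ is the constant value of $\pi_x\circ\Omega$ on $[B_x]^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(b)]
By part (a), the forcing does not change $[\kappa]^\lambda$. Suppose $p\forces\dot c:[\kappa]^\lambda\to\mu$. For $x\le p$, let $\pi_x(A)$ be the value that $x$ forces for $\dot c(A)$, or $\mu$ if $x$ does not decide $\dot c(A)$. Take $q$ and $H$ from Proposition \ref{prop.common}, and fix $A_0\in[H]^\lambda$. By Definition \ref{def.coarse}(ii), some $x\le q$ decides $\dot c(A_0)$. The constant value of $\pi_x$ on $[H]^\lambda$ is then less than $\mu$, so $x$ forces that $H$ is homogeneous for $\dot c$. As $p$ was arbitrary, the theorem follows.
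\end{proof}

\begin{remark}\label{rem.ordinals}
The arrow notation is introduced in \cite{DH} for cardinals, but Theorem 1.5 there is worded for ordinals. Proposition \ref{prop.common} holds in that generality, as follows.

Split $\kappa$ into finitely many consecutive intervals whose order types are the powers of $\om$ in its Cantor normal form. A subset of $\kappa$ has order type $\kappa$ iff it has full order type in each interval, and its increasing enumeration then maps each interval into itself. Suppose some member of $[\kappa]^\lambda$ meets one of these intervals $I$, of order type $\delta$. Color sets by whether they meet $I$. The enumeration of a homogeneous set preserves this color, so every $A\in[\kappa]^\lambda$ meets $I$. Moreover $A\cap I$ is infinite, since deleting finitely many points does not change the order type of $A$. Coloring $A$ by the first two elements of $A\cap I$ now gives $\delta\to(\delta)^2_2$, so $\delta$ is a regular cardinal. If $\delta$ were $\om$, then $A$ would have a nonempty final segment of order type less than $\om^2$, which is impossible as $\lambda=\om^2\lambda$.

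Thus Lemma \ref{lem.gaps} applies to the sets $B_x\cap I$. Apply it to each such interval in turn, define $H\cap I$ as before, and put the remaining intervals into $H$ whole. No member of $[\kappa]^\lambda$ meets those remaining intervals, so the last paragraph of the proof of Proposition \ref{prop.common} goes through unchanged.
\end{remark}

\section{Non-p-points and further directions}\label{sec.end}

The algebras $\mathcal{P}(\om^\al)/\Fin^{\otimes\al}$, for $2\le\al<\om_1$, force ultrafilters that are not p-points. In \cite[Section 6]{DH} they are presented as Ramsey-like forcings, using Dobrinen's spaces from \cite{Dob1,Dob2}. Their $=^*$-classes are uncountable, so the second half of Theorem \ref{thm.DH} does not apply to them. Theorem \ref{thm.main} does apply to that presentation, and gives the following answer to \cite[Question 7.1]{DH}.

\begin{cor}
Assume $\AD_\bR$ or $\AD^++V=L(\mathcal{P}(\bR))$. Forcing with any of these algebras preserves $\kappa\to(\kappa)^\lambda_\mu$ whenever \eqref{eq.triple} holds. In particular, it preserves every strong partition cardinal $\kappa$ for which $[\kappa]^\kappa$ is a surjective image of ${}^\om2$.
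\end{cor}

For the same cardinals, Theorem \ref{thm.main} answers \cite[Question 7.2]{DH} for every axiomatized space forced with a $\sigma$-closed coarsening. The proof of part (b) uses $\sigma$-closure only to know that $[\kappa]^\lambda$ does not grow. This leaves the following case.

\begin{question}
Suppose that forcing with an axiomatized topological Ramsey space adds new sets of ordinals. Can it preserve strong partition cardinals nonetheless?
\end{question}

\end{document}
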